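\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\mathsf{e}_1}
\def\m{\mathsf{m}}
\def\cost{\mathsf{cost}}
\def\mc{\mathcal}

\begin{document}

\title{Fluctuation exponents for chemical distances in scale-free Gilbert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach independent radii with tail index $s$ to the points of a Poisson process of high intensity in $\R^d$, $d\ge2$, and join two points if one lies in the ball of the other. For $d<s<(3d+1)/2$ we determine the fluctuations of chemical distances in this graph up to logarithmic factors. First, the number of hops between two points at distance $t$ fluctuates around a linear function on the scale $t^\chi$, where $\chi=(d+1)/(2s-d+1)$. Second, shortest paths deviate from the straight line on the scale $t^{(1+\chi)/2}$, and their longest edge has length about $t^\chi$. These are the exponents that Zhang and Krug predicted for growth driven by heavy-tailed noise. We also show that the error in the shape theorem has the larger order $t^{d/s}$.
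\end{abstract}

\maketitle

\section{Introduction}
In a spatial network with a few very powerful nodes, a message can save many hops by making a detour to one of them. The scale-free Gilbert graph of Hirsch~\cite{Hir} is a basic model for this situation. Each point of a Poisson process in $\R^d$ is joined to all points within a random radius $R$, where $\P(R>r)$ is of order $r^{-s}$. For $s>d$, Hirsch proved that chemical distances (i.e., minimal numbers of hops) grow almost linearly, and he conjectured linear growth. Linear lower bounds have since been proved for a large class of graphs by L\"uchtrath~\cite{Luc}. Thus, the heavy tail does not change the leading order. This raises the question of what the powerful nodes do contribute. Which of them does a shortest path use, how far does it travel to reach them, and how much does the number of hops vary?

These questions ask for the two basic exponents of first-passage percolation. At distance $t$, the passage time should fluctuate on a scale $t^\chi$ and geodesics should wander on a scale $t^\xi$. For the standard models, the values of $\chi$ and $\xi$ are open in every dimension $d\ge2$. The relation $\chi=2\xi-1$ is known on the lattice under unproved assumptions~\cite{Cha}. For isotropic models one has $\chi\le1/2$ and $\xi\le3/4$~\cite{HN}, and finer results in the plane are given in~\cite{BSS}.

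For heavy-tailed disorder there is an explicit prediction. A ball of radius $r$ saves about $r$ hops. Reaching a ball at distance $w$ from a segment of length $t$ costs about $w^2/t$ hops, and such a ball exists if $tw^{d-1}r^{-s}$ is of order one. Balancing these quantities gives $r=t^\chi$ and $w=t^\xi$ with
\begin{equation}\label{expEq}
\chi=\frac{d+1}{2s-d+1},\qquad \xi=\frac{1+\chi}2=\frac{s+1}{2s-d+1}.
\end{equation}
This argument goes back to Zhang~\cite{Zha} and Krug~\cite{Kru}. For planar directed polymers, the values~\eqref{expEq} are conjectured to be correct for $2<s<5$, see~\cite{BBP}.

Rigorous work has mostly concerned other regimes. If the tail is heavy enough to destroy linear growth, then the largest weights determine the leading order~\cite{HM,BT2}; see~\cite{GGN} for the borderline index and further discussion. For lighter tails, scaling limits are known when the strength of the disorder tends to zero~\cite{DZ}. In dimension one, where no detours are possible, stable fluctuations of a long-range metric are established in~\cite{CD}. The closest result that we know in higher dimension is due to Lacoin~\cite{Lac}. He found the transversal exponent, for certain parameters, of Brownian motion among soft obstacles with heavy-tailed radii. There the balls repel the path and the exponent is different. We are not aware of an earlier proof of~\eqref{expEq} for a metric with linear growth in dimension $d\ge2$.

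We prove~\eqref{expEq} for the scale-free Gilbert graph of high intensity whenever $\chi\in(1/2,1)$. The difficulty is that balls of radius much smaller than $t^\chi$ save far more than $t^\chi$ hops in total. We must show that their effect is linear in $t$ up to a small error. Concentration inequalities give this if one knows how many balls of each size a geodesic uses. However, the usual greedy-path bounds on these numbers, as in~\cite{GoM}, lead only to the exponent $d/s>\chi$. Our main idea is that the two problems solve each other. Concentration at small radii forces geodesics to be straight, straight paths meet few large balls, and this gives concentration at the next radius. The errors shrink in each round.

Several ingredients are adapted from earlier work. We regularize the chemical distance in the spirit of Garet and Marchand~\cite{GM}, we use isotropy as in~\cite{HN}, and Lemma~\ref{polyLem} is an undirected analogue of the entropy-controlled estimates of Berger and Torri~\cite{BT1}.

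The rest of the paper has four sections. Section~\ref{defSec} contains the model and the main results. In Section~\ref{auxSec}, we compare the chemical distance with an auxiliary metric. Section~\ref{concSec} carries out the induction over radii, and Section~\ref{proofSec} deduces the theorems.

\section{Model definition and statement of main results}
\label{defSec}
Fix $d\ge2$. We write $o$ for the origin, $\e=(1,0,\ldots,0)$, and $B_r(x)$ for the closed Euclidean ball of radius $r$ around $x$.

\subsection{Chemical distances}
Let $X$ be a Poisson point process of intensity $\lambda$ in $\R^d$ whose points $v$ carry independent copies $R_v$ of a positive random variable $R$. We call $B_{R_v}(v)$ the \emph{ball of $v$}. We assume that $R$ has a density $f$ such that $r^{s+1}f(r)$ is bounded away from $0$ and $\infty$ for large $r$, and that
$$d<s<(3d+1)/2.$$
The exponents $\chi$ and $\xi$ are given by~\eqref{expEq}. Our assumption on $s$ is equivalent to $1/2<\chi<1$, and it implies $\chi<d/s$.

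The \emph{scale-free Gilbert graph} $G(X)$ has vertex set $X$, and $u,v\in X$ are adjacent if $|u-v|\le\max\{R_u,R_v\}$. Its graph distance is denoted by $D$. Throughout, we assume that $\lambda\ge\lambda_0$, where $\lambda_0<\infty$ depends only on $d$ and the law of $R$ and is chosen in Lemma~\ref{compLem}. In particular, $G(X)$ has an infinite component. Let $q(x)$ be the vertex closest to $x\in\R^d$ among those in infinite components, with ties broken lexicographically, and put
$$D_t=D(q(o),q(t\e)).$$
Events occur \emph{with high probability (whp)} if their probabilities tend to $1$. Our first result identifies the scale of the fluctuations of $D_t$.

\begin{theorem}\label{flucThm}
There exist $\mu,b\in(0,\infty)$ such that, whp as $t\to\infty$,
$$t^\chi(\log t)^{-b}\le|D_t-\mu t|\le t^\chi(\log t)^b.$$
Moreover, no other centering gives a smaller scale:
$$\lim_{t\to\infty}\ \sup_{a\in\R}\P\big(|D_t-a|\le t^\chi(\log t)^{-b}\big)=0.$$
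\end{theorem}

If all directions are considered at once, then the error is larger and is dictated by the largest nearby ball.

\begin{theorem}\label{shapeThm}
There exists $b<\infty$ such that, whp as $t\to\infty$,
$$t^{d/s}(\log t)^{-b}\le\sup_{|x|\le t}\big|D(q(o),q(x))-\mu|x|\big|\le t^{d/s}(\log t)^b.$$
\end{theorem}

\subsection{Geodesics}
A \emph{geodesic} is a path in $G(X)$ with the minimal number of hops between its endpoints. For a geodesic $\gamma$ from $q(o)$ to $q(t\e)$, let $\mathsf W(\gamma)$ be the largest distance of a vertex of $\gamma$ from the segment $[o,t\e]$. Let $\mathsf M(\gamma)$ be the Euclidean length of the longest edge of $\gamma$.

\begin{theorem}\label{geoThm}
There exists $b<\infty$ such that, whp as $t\to\infty$, every geodesic $\gamma$ from $q(o)$ to $q(t\e)$ satisfies
$$t^\xi(\log t)^{-b}\le\mathsf W(\gamma)\le t^\xi(\log t)^b\quad\text{and}\quad t^\chi(\log t)^{-b}\le\mathsf M(\gamma)\le t^\chi(\log t)^b.$$
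\end{theorem}

In particular, both exponents exist and satisfy $\chi=2\xi-1$. In the plane, $\chi=3/(2s-1)$ and $\xi=(s+1)/(2s-1)$ for $2<s<7/2$.

We comment on the assumptions. High intensity is needed only in Lemma~\ref{compLem}. The restriction $\chi>1/2$ ensures that the large balls dominate our diffusive bound for the fluctuations caused by the small ones. The proofs of the upper bounds use only an upper bound on $\P(R>r)$. Hence, for $s\ge(3d+1)/2$, the upper bounds in Theorems~\ref{flucThm} and~\ref{geoThm} hold with any $\chi>1/2$ and $\xi>3/4$, but we do not determine the exponents in that range. We also leave open whether the logarithmic factors can be removed.

\begin{conjecture}
If $r^{s+1}f(r)$ converges as $r\to\infty$, then $(D_t-\mu t)/t^\chi$ converges in distribution to a non-degenerate limit.
\end{conjecture}

\section{An auxiliary metric}
\label{auxSec}
From now on, $n$ is a large power of $2$, and
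$$L=\log n,\qquad K=L^{2d+5},\qquad A=K^{d+5}.$$
A \emph{level} is a power of $2$ in $[1,n]$. The constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d$, $\lambda$ and the law of $R$, and so does the size of $n$ needed for our inequalities. We put $\ell(r)=r^{1/\chi}$. Heuristically, a geodesic uses one ball of radius about $r$ per length $\ell(r)$. For $r\ge1$,
\begin{equation}\label{ellEq}
r\le\ell(r)\le r^2\quad\text{and}\quad\ell(r)^{(d+1)/2}=r^{s-(d-1)/2}.
\end{equation}

\subsection{Routes}
Deleting one vertex can make a chemical distance infinite. We therefore allow additional, expensive steps. A \emph{route} is a finite sequence of points of $\R^d$ in which each step from a point $x$ to the next point $y$ is declared to be of one of the following types.
\begin{enumerate}
\item An \emph{edge} joins two adjacent vertices and costs $1$. Its \emph{owner} is the endpoint with the larger radius.
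\item A \emph{relay step} joins a vertex, its \emph{owner}, and an arbitrary point of the ball of that vertex. It costs $K$ and may be taken in either direction.
\item A \emph{jump} joins arbitrary points $x,y$ and costs $K(1+|x-y|)$.
\end{enumerate}
The \emph{vertices} of a route $\gamma$ are the endpoints of its edges and the owners of its relay steps. We also regard $\gamma$ as a polygonal curve, and write $|\gamma|$ for its Euclidean length. Every edge and every relay step lies in the ball of its owner.

An \emph{$r$-route} is a route whose vertices have radius at most $r$. For $r\in[1,\infty]$, let $T_r(x,y)$ be the infimum of the costs of $r$-routes from $x$ to $y$, and put $T=T_\infty$. Then $T_r$ is a metric, it is non-increasing in $r$, its law is invariant under isometries of $\R^d$, and
$$T_r(x,y)\le K(1+|x-y|).$$
An $r$-route satisfies $|\gamma|\le r\,\cost(\gamma)$. A route is \emph{simple} if its points are distinct. Erasing loops makes a route simple without increasing its cost. We call an $r$-route from $x$ to $y$ \emph{nearly optimal} if it is simple and costs at most $T_r(x,y)+K^2$.

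\begin{lemma}\label{surgLem}
Let $\gamma$ be a route.
\begin{enumerate}
\item[(i)] Suppose that $\gamma$ is an $r$-route, $r\ge1$, and that its curve is cut into $j$ consecutive pieces with endpoints $y_0,\ldots,y_j$. Then $\sum_{i=1}^jT_r(y_{i-1},y_i)\le\cost(\gamma)+3Krj$.
\item[(ii)] Suppose that $\gamma$ is simple and $S$ is a set of its vertices. Then there is a route with the same curve that uses only vertices of $\gamma$ outside $S$ and costs at most $\cost(\gamma)+2K\sum_{v\in S}(1+R_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace a step with $k\ge1$ cutting points in its interior by $k+1$ jumps. This adds $kK$ if the step was a jump, and at most $K(k+1+r)\le3Krk$ otherwise. For (ii), replace every step owned by some $v\in S$ by a jump, which costs at most $K(1+R_v)$. Replace every remaining edge with an endpoint in $S$ by a relay step. Each vertex belongs to at most two steps.
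\end{proof}

Next, we show that the additional steps are too expensive to be useful.

\begin{lemma}\label{compLem}
If $\lambda$ is sufficiently large, then whp the following holds for all $x,y\in B_{2n}(o)$. We have $|q(x)-x|\le2L^2$, and every route $\gamma$ from $x$ to $y$ inside $B_{n^2}(o)$ satisfies $D(q(x),q(y))\le\cost(\gamma)+K$.
\end{lemma}
\begin{proof}
Call a vertex \emph{strong} if its radius is at least $3$. Call $z\in\Z^d$ \emph{good} if every point of $B_{d+3}(z)$ is within distance $1$ of a strong vertex. For good $z$, choose a strong vertex $v_z\in B_1(z)$. If $z,z'$ are good nearest neighbors, then $D(v_z,v_{z'})\le1$. We claim that
\begin{equation}\label{attachEq}
D(v,v_z)\le C\quad\text{if $z$ is good and the ball of $v$ meets the unit cube centered at $z$.}
\end{equation}
Let $y$ be a point in the intersection. If $|v-y|\le2$, then $v$ is within distance $1$ of a strong vertex. Otherwise, the ball of $v$ contains a unit ball centered at distance $1$ from $y$, and hence a strong vertex. In both cases, this strong vertex is joined to $v_z$ by choosing strong vertices along a segment at unit spacing. This gives~\eqref{attachEq}.

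The field of good sites has a range of dependence that depends only on $d$, and its marginals tend to $1$ as $\lambda\to\infty$. By~\cite{LSS}, for large $\lambda$ it dominates Bernoulli site percolation with a parameter as close to $1$ as we wish. Let $\mc C$ be the infinite cluster of the latter process. The $*$-connected components of $\Z^d\setminus\mc C$ have exponential diameter tails by the Peierls argument. Together with the standard bounds on chemical distances in $\mc C$, see~\cite{AP}, this shows that whp the following statements hold in $B_{2n^2}(o)$.
\begin{itemize}
\item Every curve of diameter at least $L^2$ meets a unit cube centered at a site of $\mc C$.
\item Any $z,z'\in\mc C$ are joined in $\mc C$ by at most $L^{2d+1}(1+|z-z'|)$ steps.
\end{itemize}
Moreover, whp every ball of radius $L^2$ in this region contains at most $L^{2d+1}$ vertices.

For $x\in B_{n^2}(o)$, let $\pi(x)=v_z$, where $z$ is a site of $\mc C$ closest to $x$. Then $\pi(x)$ lies in an infinite component and $|\pi(x)-x|\le2L^2$, so that $|q(x)-x|\le2L^2$. With $J=L^{2d+4}$, we have the following bounds for points in $B_{n^2}(o)$.
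\begin{enumerate}
\item[(a)] $D(\pi(x),\pi(y))\le J(1+|x-y|)$, and $D(\pi(x),\pi(y))\le J$ if $|x-y|\le2L^2$.
\item[(b)] If $R_v\ge L^2$ and $x$ lies in the ball of $v$, then $D(v,\pi(x))\le J$.
\item[(c)] If the component of $v$ leaves $B_{L^2}(v)$, then $D(v,\pi(v))\le J$.
\end{enumerate}
Bound (a) is immediate. For (b), the ball of $v$ contains a segment of length $L^2$ starting at $x$. This segment meets a cube centered in $\mc C$, and~\eqref{attachEq} applies. For (c), follow a self-avoiding path from $v$ until its curve leaves $B_{L^2}(v)$. This piece involves at most $L^{2d+1}$ edges and meets a cube centered in $\mc C$. We apply~\eqref{attachEq} to the owner of an edge meeting that cube.

Now, decompose $\gamma$ into possibly empty strings of edges, separated by relay steps and jumps. A string of $j$ edges from $u$ to $w$ gives $D(\pi(u),\pi(w))\le j+2J$, by (a) if $|u-w|\le L^2$ and by (c) otherwise. A relay step from $u$ to $w$ gives $D(\pi(u),\pi(w))\le2J$ by (a) or (b), and a jump gives $J(1+|u-w|)$. Since $K\ge4J$, the cost of each relay step or jump pays for its own term and for the extra $2J$ of the following string. Hence, $D(\pi(x),\pi(y))\le\cost(\gamma)+2J$. Finally, $D(q(x),\pi(x))\le2J$ by (c) and (a), the same holds for $y$, and $6J\le K$.
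\end{proof}

\subsection{Large balls on almost straight polygons}
The \emph{excess} of a polygon from $o$ to $z$ is its length minus $\langle z,\e\rangle$. It is the sum of the non-negative terms $|y|-\langle y,\e\rangle$ over the increments $y$ of the polygon. Deleting corners increases neither the length nor the excess.

\begin{lemma}\label{polyLem}
There is an event $\mc G$ with $\P(\mc G^c)\le e^{-L^3}$ on which the following holds for every level $r$ and all $\Lambda,H\ge1$. A polygon starting at $o$ with length at most $\min\{\Lambda,n^5\}$ and excess at most $H$ has at most
$$C\Big(\frac{\Lambda}{\ell(r)}\Big)^{\frac{d+1}{2d}}\Big(\frac Hr\Big)^{\frac{d-1}{2d}}+K$$
distinct corners that are vertices of radius larger than $r$.
\end{lemma}
\begin{proof}
Fix $r,\Lambda,H$ and an integer $m\ge1$. If a polygon with increments $y_1,\ldots,y_m$ has length at most $\Lambda$ and excess at most $H$, then
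$$1\le e^{2m}\prod_{i=1}^m\exp\Big(-\frac m\Lambda|y_i|-\frac mH\big(|y_i|-\langle y_i,\e\rangle\big)\Big).$$
In polar coordinates, the integral of one factor over $\R^d$ equals
$$(d-1)!\Big(\frac\Lambda m\Big)^d\int_{\partial B_1(o)}\Big(1+\frac\Lambda H(1-\langle\theta,\e\rangle)\Big)^{-d}\,\mathrm d\theta\le C\Big(\frac\Lambda m\Big)^d\Big(\frac H\Lambda\Big)^{(d-1)/2}.$$
By the Mecke formula~\cite[Theorem 4.4]{LP}, the expected number of such polygons through $m$ distinct vertices of radius larger than $r$ is at most
$$\big(Cr^{-s}\Lambda^{(d+1)/2}H^{(d-1)/2}m^{-d}\big)^m.$$
By~\eqref{ellEq}, this is at most $e^{-K}$ for the smallest integer $m$ exceeding the asserted bound, provided that the constant in that bound is large. It suffices to take a union bound over the levels and over the powers of two $\Lambda,H\le4n^5$. There are at most $CL^3$ such triples.
\end{proof}

The excess is at most twice the length. This special case already gives a linear lower bound for costs.

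\begin{lemma}\label{lenLem}
On $\mc G$, for every level $r$, every simple $r$-route $\gamma$ from $o$ with cost at most $n^4$ satisfies $|\gamma|\le C(\cost(\gamma)+Kr)$.
\end{lemma}
\begin{proof}
We may assume that $|\gamma|\ge1$, and we have $|\gamma|\le n^5$. For each level $\rho$, Lemma~\ref{polyLem} shows that $\gamma$ has at most $C|\gamma|\rho^{-s/d}+K$ vertices with radius in $(\rho,2\rho]$. Each of them owns at most two steps. Since $s>d$, we can choose a constant level $\rho_0$ such that the steps owned by vertices of radius larger than $\rho_0$ have total length at most
$$\sum_{\rho_0\le\rho<r}4\rho\big(C|\gamma|\rho^{-s/d}+K\big)\le|\gamma|/2+4Kr.$$
The other steps have total length at most $\rho_0\,\cost(\gamma)$.
\end{proof}

\section{Concentration of truncated distances}
\label{concSec}
For a level $r$, let $\m_r(t)$ be a median of $T_r(o,t\e)$, and put $\mu_r=\m_r(n^3)/n^3$. By Lemma~\ref{lenLem},
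$$c\le\mu_r\le2K.$$
Define
$$\sigma_r(t)=r\sqrt{1+t/\ell(r)}.$$
This is the size of the fluctuations of a sum of $1+t/\ell(r)$ independent terms of order $r$. Let $\mc U_r$ be the event that
$$\big|T_r(x,y)-\mu_r|x-y|\big|\le A\,\sigma_r(|x-y|)\quad\text{for all }x,y\in B_{n^5}(o)\text{ with }|x-y|\le n^2.$$
It depends only on the vertices of radius at most $r$. The goal of this section is the following result.

\begin{proposition}\label{mainProp}
With probability at least $1-e^{-L^2}$, the events $\mc G$ and $\mc U_r$, for all levels $r$, occur simultaneously.
\end{proposition}

We first outline the induction. Lemma~\ref{countLem} shows that the events $\mc U_\rho$, $\rho<r$, limit the number of vertices of radius larger than $\rho$ on a nearly optimal $r$-route to about $A$ per length $\ell(\rho)$. Talagrand's inequality then bounds the fluctuations of $T_r$ by about $\sqrt A\,\sigma_r$. The gap between $\sqrt A$ and $A$ absorbs all logarithmic losses. Finally, isotropy shows that the median is linear to the same precision.

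\begin{lemma}\label{countLem}
Let $r$ be a level and $0\le t\le n^3$. On $\mc G\cap\bigcap_{\rho<r}\mc U_\rho$, every nearly optimal $r$-route $\gamma$ from $o$ to $t\e$ satisfies
$$\sum_v(1+R_v)^2\le CA\,\sigma_r(t)^2,$$
where the sum runs over the vertices of $\gamma$.
\end{lemma}
\begin{proof}
Put $t_*=t+\ell(r)$. We have $\cost(\gamma)\le CK^2t_*\le n^4$. Hence, $\gamma\subset B_{n^5}(o)$, and Lemma~\ref{lenLem} gives $|\gamma|\le CK^2t_*$. For a level $\rho<r$, let $N_\rho$ be the number of vertices of $\gamma$ with radius larger than $\rho$. We claim that
\begin{equation}\label{countEq}
N_\rho\le At_*/\ell(\rho)\quad\text{for all levels }\rho<r.
\end{equation}
Suppose that this fails. Let $Z>A$ be the maximum of $N_\rho\ell(\rho)/t_*$ over these levels, and fix a level $\rho$ attaining it. With $h=t_*/\ell(\rho)\ge1$, we have $N_\rho=Zh$. Since $\chi<1$, the ratios $\rho'/\ell(\rho')$ decrease geometrically along the levels. Hence,
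$$\sum_{v:\,R_v>\rho}(1+R_v)\le\sum_{\rho\le\rho'<r}3\rho'\,\frac{Zt_*}{\ell(\rho')}\le CZh\rho.$$
Removing these vertices by Lemma~\ref{surgLem}(ii) gives a $\rho$-route with the same curve and with cost at most $\cost(\gamma)+CKZh\rho$.

Cut this curve at the $N_\rho$ removed vertices, and also at all multiples of $\ell(\rho)$ in arc length. The number of pieces is $j\le Zh+CK^2h+1\le CZh$. Their endpoints $y_0,\ldots,y_j$ satisfy $|y_i-y_{i-1}|\le\ell(\rho)\le n^2$. By $\mc U_\rho$ and Lemma~\ref{surgLem}(i),
\begin{align*}
\mu_\rho\sum_{i=1}^j|y_i-y_{i-1}|&\le\sum_{i=1}^jT_\rho(y_{i-1},y_i)+2A\rho j\\
&\le\cost(\gamma)+CKZh\rho+3K\rho j+2A\rho j\le\cost(\gamma)+CZ^2h\rho.
\end{align*}
On the other hand, dividing $[o,t\e]$ into at most $2h$ pieces of length at most $\ell(\rho)$ and using $\mc U_\rho$ again gives
$$\cost(\gamma)\le T_\rho(o,t\e)+K^2\le\mu_\rho t+CAh\rho.$$
Since $\mu_\rho\ge c$, the polygon $y_0,\ldots,y_j$ has excess at most $CZ^2h\rho$. Its length is at most $CK^2h\,\ell(\rho)$. Therefore, Lemma~\ref{polyLem} yields
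$$Zh=N_\rho\le C(K^2h)^{\frac{d+1}{2d}}(Z^2h)^{\frac{d-1}{2d}}+K=CK^{\frac{d+1}d}Z^{\frac{d-1}d}h+K.$$
Thus, $Z\le CK^{d+1}$. This contradicts $Z>A=K^{d+5}$ and proves~\eqref{countEq}.

The route has at most $2\,\cost(\gamma)$ vertices. Since $\chi>1/2$, the ratios $\rho^2/\ell(\rho)$ increase geometrically along the levels. Consequently,
$$\sum_v(1+R_v)^2\le8\,\cost(\gamma)+\sum_{\rho<r}9\rho^2N_\rho\le CK^2t_*+CA\frac{r^2t_*}{\ell(r)}.$$
We conclude by noting that $t_*\le r^2t_*/\ell(r)=\sigma_r(t)^2$.
\end{proof}

To keep track of probabilities, put
$$\varepsilon_r=e^{-L^3}+\sum_{\rho<r}\P(\mc U_\rho^c)\quad\text{and}\quad\delta_r(t)=K^2\sqrt A\,\sigma_r(t).$$
We use Talagrand's convex distance inequality~\cite[Theorem 4.1.1]{Tal} in the following form. Let $\mc A,\mc B$ be events in a finite product of probability spaces, and let $u,\sigma>0$. Suppose that for each $\omega\in\mc A$ there are weights $\alpha_i\ge0$ with $\sum_i\alpha_i^2\le\sigma^2$ such that $\sum_{i:\,\omega_i\ne\omega'_i}\alpha_i\ge u$ for all $\omega'\in\mc B$. Then $\P(\mc A)\P(\mc B)\le\exp(-u^2/(4\sigma^2))$.

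\begin{lemma}\label{talLem}
Let $r$ be a level with $\varepsilon_r\le e^{-L^2}$. Then, for $0\le t\le n^3$,
$$\P\big(|T_r(o,t\e)-\m_r(t)|\ge\delta_r(t)\big)\le C\varepsilon_r.$$
\end{lemma}
\begin{proof}
The variable $Y=T_r(o,t\e)$ and the nearly optimal routes depend only on the vertices in $B_{n^5}(o)$. Partition this ball into finitely many cells, so small that the probability of some cell containing two vertices is at most $e^{-L^3}$. The marked configurations in the cells are independent coordinates.

Let $\mc H$ be the event that no cell contains two vertices and that the conclusion of Lemma~\ref{countLem} holds. Then $\P(\mc H^c)\le2\varepsilon_r$. For $a\in\R$, put $\mc A=\{Y\le a\}\cap\mc H$ and $\mc B=\{Y\ge a+\delta_r(t)\}$. Given $\omega\in\mc A$, choose a simple $r$-route of cost at most $a+1$ that is nearly optimal. Give weight $2K(1+R_v)$ to the cell of each of its vertices $v$, and weight $0$ to all other cells. The squared weights sum to at most $CK^2A\sigma_r(t)^2$.

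For $\omega'\in\mc B$, remove the vertices whose cells differ in $\omega$ and $\omega'$. By Lemma~\ref{surgLem}(ii), we obtain a route in $\omega'$, so the differing cells have total weight at least $\delta_r(t)-1$. Hence, $\P(\mc A)\P(\mc B)\le e^{-cK^2}\le\varepsilon_r$. The choices $a=\m_r(t)$ and $a=\m_r(t)-\delta_r(t)$ bound the upper and the lower tail, respectively.
\end{proof}

\begin{lemma}\label{linLem}
Let $r$ be a level with $\varepsilon_r\le e^{-L^2}$. Then $|\m_r(t)-\mu_rt|\le CL\,\delta_r(t)$ for $0\le t\le n^3$.
\end{lemma}
\begin{proof}
We first show that, for $t,t'\ge0$ with $t+t'\le n^3$,
\begin{equation}\label{addEq}
|\m_r(t+t')-\m_r(t)-\m_r(t')|\le C\delta_r(t+t').
\end{equation}
Put $y=(t+t')\e$. On each of the spheres $\partial B_t(o)$ and $\partial B_{t'}(y)$, fix a $1$-net of at most $n^C$ points that contains $t\e$. By isotropy and Lemma~\ref{talLem}, the following holds with positive probability. The value $T_r(o,y)$, and the $T_r$-distances from all net points to the centers of their spheres, are within $\delta_r(t+t')$ of the corresponding medians. Fix such a configuration.

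The triangle inequality at $t\e$ gives the upper bound on $\m_r(t+t')$. For the lower bound, take a nearly optimal $r$-route from $o$ to $y$. Let $z$ be the first point of its curve on $\partial B_t(o)$, and let $z'$ be the last point on $\partial B_{t'}(y)$. As the two balls are tangent, $z$ is not later than $z'$. By Lemma~\ref{surgLem}(i),
$$T_r(o,z)+T_r(z',y)\le T_r(o,y)+K^2+9Kr.$$
Moving $z$ and $z'$ to nearby net points changes each term on the left by at most $2K$. Since $\delta_r\ge K^2r$, this proves~\eqref{addEq}.

Now, let $t\in[1,n^3]$ be a power of $2$. We apply~\eqref{addEq} along $t,2t,4t,\ldots,n^3$ and use $\delta_r(2^jt)\le2^{j/2}\delta_r(t)$ to obtain
$$|\m_r(t)-\mu_rt|\le C\sum_{j\ge1}2^{-j}\delta_r(2^jt)\le C\delta_r(t).$$
A general $t\le n^3$ is the sum of at most $CL$ such powers and a remainder in $[0,1)$. On $[0,1)$, both $\m_r(t)$ and $\mu_rt$ are at most $2K$. Repeated use of~\eqref{addEq} completes the proof.
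\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainProp}]
Suppose that $\varepsilon_r\le e^{-L^2}$. By Lemmas~\ref{talLem} and~\ref{linLem}, for fixed $x,y$ with $|x-y|\le n^3$, the inequality
$$\big|T_r(x,y)-\mu_r|x-y|\big|\le CLK^2\sqrt A\,\sigma_r(|x-y|)$$
fails with probability at most $C\varepsilon_r$. We take a union bound over the pairs of lattice points needed to approximate the pairs in the definition of $\mc U_r$. Rounding $x$ and $y$ to $\Z^d$ changes the left-hand side by at most $CK$ and the right-hand side by a bounded factor. Since $\sqrt A\ge K^{7/2}$, we have $CLK^2\sqrt A=o(A)$. Hence, $\P(\mc U_r^c)\le n^C\varepsilon_r$.

It follows that $\varepsilon_{2r}\le n^C\varepsilon_r$, with a constant that does not depend on $r$. We have $\varepsilon_1=e^{-L^3}$, and there are at most $2L$ levels. By induction, $\varepsilon_r\le n^{2CL}e^{-L^3}\le e^{-L^2}$ for all powers of two $r\le2n$. The case $r=2n$ is the assertion.
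\end{proof}

\section{Proofs of Theorems~\ref{flucThm},~\ref{shapeThm} and~\ref{geoThm}}
\label{proofSec}
In this section, $t\in[n,2n]$, and all probability estimates are uniform in $t$. Whenever we prove that something holds whp, we work on the events from Lemma~\ref{compLem} and Proposition~\ref{mainProp}.

\subsection{Upper bounds}
We remove the truncation in two steps. Let $r_{\max}$ be the smallest level that is at least $K^3n^{d/s}$.

\begin{lemma}\label{locLem}
Whp, the following holds for all $x\in B_{2n}(o)$. Every nearly optimal route for $T(o,x)$ is an $r_{\max}$-route of length at most $CKn$, and
$$|D(q(o),q(x))-T(o,x)|\le K^2.$$
Moreover, whp every geodesic from $q(o)$ to $q(t\e)$, extended by a jump at each end, is a nearly optimal route for $T(o,t\e)$.
\end{lemma}
\begin{proof}
The expected number of balls of radius larger than $r_{\max}$ that meet $B_{K^2n}(o)$ is at most $C(K^2n)^dr_{\max}^{-s}=o(1)$. Assume that there is no such ball.

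A nearly optimal route costs at most $4Kn$. Suppose that one of its steps has an owner of radius larger than $r_{\max}$, and consider the first such step. By Lemma~\ref{lenLem}, the preceding part of the route has length at most $CKn$. Its endpoint lies in the ball of that owner, which is a contradiction. So the route is an $r_{\max}$-route, and Lemma~\ref{lenLem} bounds its length.

Now, Lemma~\ref{compLem} gives $D(q(o),q(x))\le T(o,x)+K$. Conversely, a geodesic extended by two jumps is a route of cost at most $D(q(o),q(x))+2K(1+2L^2)$. This proves the remaining claims.
\end{proof}

For $0<h\le t$, consider the ellipsoid
$$\mc E(h)=\{z\in\R^d:\,|z|+|z-t\e|\le t+h\}.$$
It lies within distance $C\sqrt{th}$ of $[o,t\e]$, and its volume is of order $t(th)^{(d-1)/2}$. Put $\nu=s-(d-1)/2=(d+1)/(2\chi)$. For $r\ge1$, the expected number of vertices in $\mc E(h)$ with radius larger than $r$ is bounded above and below by constant multiples of
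\begin{equation}\label{meanEq}
(h/r)^{(d-1)/2}(n^\chi/r)^\nu.
\end{equation}
Let $r_+$ be the smallest level that is at least $AKn^\chi$, and put $\mc E^*=\mc E(AKr_+)$. Note that $r_+\le r_{\max}$, since $\chi<d/s$.

\begin{lemma}\label{ellLem}
Whp, every nearly optimal route for $T(o,t\e)$ is an $r_+$-route contained in $\mc E^*$. In particular, whp $|T(o,t\e)-\mu_{r_+}t|\le CAr_+$.
\end{lemma}
\begin{proof}
Let $\gamma$ be such a route, and let $r\ge r_+$ be the smallest level for which it is an $r$-route. By Lemma~\ref{locLem}, $r\le r_{\max}$ and $|\gamma|\le CKn$. For any point $z$ of its curve, Lemma~\ref{surgLem}(i) gives
$$T_r(o,z)+T_r(z,t\e)\le T_r(o,t\e)+K^2+6Kr.$$
Since $\ell(r)\ge n$, we have $\sigma_r(CKn)\le C\sqrt K\,r$. Hence, $\mc U_r$ implies that $\mu_r(|z|+|z-t\e|-t)\le CA\sqrt K\,r$, so that $\gamma\subset\mc E(AKr)$.

If $r>r_+$, then $\mc E(AKr)$ contains a vertex of radius larger than $r/2$. By~\eqref{meanEq} and $\nu>(d+1)/2$, the probability that this happens for some level $r\in(r_+,r_{\max}]$ is at most
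$$C(AK)^{(d-1)/2}\sum_{r>r_+}(n^\chi/r)^\nu\le C/(AK).$$
Thus, whp $T(o,t\e)=T_{r_+}(o,t\e)$, and the last claim follows from $\mc U_{r_+}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{flucThm},~\ref{shapeThm} and~\ref{geoThm}]
Write $\mu(n)$ for the number $\mu_{r_+}$ constructed with parameter $n$. By Lemmas~\ref{locLem} and~\ref{ellLem}, whp
$$|D_t-\mu(n)t|\le n^\chi L^C.$$
For $t=2n$, this applies with both parameters $n$ and $2n$. Since $D_t$ does not depend on the parameter, we obtain $|\mu(n)-\mu(2n)|\le n^{\chi-1}L^C$. Hence, $\mu(n)$ converges to some $\mu\in[c,\infty)$, and $|\mu(n)-\mu|\le n^{\chi-1}L^C$. This proves the upper bound in Theorem~\ref{flucThm}.

By the same two lemmas, whp every geodesic satisfies $\mathsf M(\gamma)\le r_+$ and $\mathsf W(\gamma)\le C\sqrt{tAKr_+}\le n^\xi L^C$. These are the upper bounds in Theorem~\ref{geoThm}.

Finally, Lemma~\ref{locLem} and $\mc U_{r_{\max}}$ show that whp
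$$\big|D(q(o),q(x))-\mu_{r_{\max}}|x|\big|\le CAr_{\max}\quad\text{for all }x\in B_{2n}(o).$$
Taking $x=t\e$ and comparing with the upper bound in Theorem~\ref{flucThm} gives $|\mu_{r_{\max}}-\mu|t\le n^{d/s}L^C$. The upper bound in Theorem~\ref{shapeThm} follows.
\end{proof}

\subsection{Lower bounds}
The starting point is that a route without large balls cannot be competitive. Let $r_-$ be the largest level that is at most $n^\chi(AK)^{-2\chi/(2\chi-1)}$. Then
\begin{equation}\label{smallEq}
A\sigma_{r_-}(3n)\le CAn^\chi(r_-/n^\chi)^{1-1/(2\chi)}\le Cn^\chi/K.
\end{equation}

\begin{lemma}\label{gapLem}
Whp, $T_{r_-}(o,t\e)-T(o,t\e)\ge cn^\chi/L$.
\end{lemma}
\begin{proof}
Put $h=n^\chi/L$. A fixed fraction of the volume of $\mc E(h)$ is at distance at least $t/4$ from both $o$ and $t\e$. By~\eqref{meanEq}, the number of vertices of radius larger than $h$ in this part is Poisson with mean at least $cL^\nu$. So whp there is such a vertex $v$.

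Let $v^-\in[o,v]$ and $v^+\in[v,t\e]$ be the points at distance $h$ from $v$. They are joined by two relay steps, and $|v^-|+|v^+-t\e|\le t-h$. By $\mc U_{r_-}$ and~\eqref{smallEq},
$$T(o,t\e)\le T_{r_-}(o,v^-)+2K+T_{r_-}(v^+,t\e)\le\mu_{r_-}(t-h)+Cn^\chi/K.$$
In the same way, $T_{r_-}(o,t\e)\ge\mu_{r_-}t-Cn^\chi/K$. Since $\mu_{r_-}\ge c$, the claim follows.
\end{proof}

Let $\mc M$ be the set of vertices in $\mc E^*$ with radius in $(r_-,r_+]$. By~\eqref{meanEq}, we have $\E\#\mc M\le L^C$. By Lemmas~\ref{ellLem} and~\ref{gapLem}, whp every nearly optimal route for $T(o,t\e)$ has a vertex in $\mc M$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{shapeThm} and~\ref{geoThm}]
Since $1+(d-1)\xi=s\chi$, the expected number of vertices of radius larger than $r_-$ within distance $n^\xi L^{-b}$ of $[o,t\e]$ is at most
$$Cn(n^\xi L^{-b})^{d-1}r_-^{-s}\le L^{C-(d-1)b}.$$
This tends to $0$ for large $b$. As whp every geodesic visits $\mc M$, we obtain the lower bound on $\mathsf W(\gamma)$.

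Next, extend a geodesic $\gamma$ as in Lemma~\ref{locLem}, and replace each of its edges with an endpoint in $\mc M$ by a jump. Whp, this gives an $r_-$-route of cost at most
$$T(o,t\e)+K^2+2K(1+\mathsf M(\gamma))\,\#\mc M.$$
By Markov's inequality, whp $\#\mc M\le L^C$ for a suitable constant. Hence, Lemma~\ref{gapLem} shows that $\mathsf M(\gamma)\ge n^\chi L^{-C}$.

For Theorem~\ref{shapeThm}, put $h=n^{d/s}/L$. Whp, there is a vertex $v\in B_{t/2}(o)$ with $R_v>h$. The point $y=v+hv/|v|$ satisfies $T(v,y)\le K$. By Lemma~\ref{locLem}, the chemical distances from $q(o)$ to $q(v)$ and to $q(y)$ differ by at most $3K^2$. Since $\mu|y|-\mu|v|=\mu h$, the error at one of the points $v,y$ is at least $\mu h/3$.
\end{proof}

It remains to show that $D_t$ is not concentrated on a smaller scale. The reason is that the distance responds linearly to the radius of a large ball that is in use.

Fix $\eta>0$ with $s(1-\eta)>d$ and $1-\eta>\chi$. Let $r_0$ be the largest level that is at most $n^{\chi(1-\eta)}$. Then $r_0<r_-$ and $\ell(r_0)\ge2r_+$. We call $z\in\R^d$ \emph{isolated} for a marked configuration $\varphi$ if $|z|>r_+$ and no ball of $\varphi$ with radius larger than $r_0$ meets $B_{r_+}(z)$. Let $F_{\varphi,z}(u)$ be the value of $T(o,t\e)$ after adding to $\varphi$ a vertex at $z$ with radius $u$.

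\begin{lemma}\label{slopeLem}
Let $\varphi\in\mc U_{r_0}$, let $z\in\mc E^*$ be isolated for $\varphi$, and let $r_-<u<u'\le r_+$. If $z$ is a vertex of a nearly optimal route for $F_{\varphi,z}(u)$, then
$$F_{\varphi,z}(u')\le F_{\varphi,z}(u)-c(u'-u)+CAr_0.$$
\end{lemma}
\begin{proof}
The route starts outside $B_{u'}(z)$. Let $y'$ be the last point of its curve on $\partial B_{u'}(z)$ before the route visits the vertex $z$. Let $y$ be the first subsequent point on $\partial B_u(z)$. Apart from $y$, the piece from $y'$ to $y$ lies in $B_{u'}(z)\setminus B_u(z)$. Therefore, the steps forming this piece are not owned by $z$. Since $z$ is isolated, each of them is a jump or has an owner of radius at most $r_0$.

As in Lemma~\ref{surgLem}(i), cutting the route at $y'$ and $y$ adds at most $CKr_0$ to its cost and turns this piece into an $r_0$-route. Since $u'-u\le|y-y'|\le\ell(r_0)$, the event $\mc U_{r_0}$ shows that the piece costs at least $c(u'-u)-2Ar_0$.

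Once the radius of $z$ is increased to $u'$, all steps remain available, and the whole part from $y'$ to $z$ can be replaced by one relay step. Hence,
$$F_{\varphi,z}(u')\le F_{\varphi,z}(u)+K^2+CKr_0+K-c(u'-u)+2Ar_0,$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{flucThm}]
The expected number of balls of radius larger than $r_0$ that meet a given ball of radius $r_+$ is at most $Cr_+^dr_0^{-s}\le n^{-c}$. By the Mecke formula, the expected number of $v\in\mc M$ that are not isolated for $X\setminus\{v\}$ is therefore at most $n^{-c}\,\E\#\mc M+Cr_+^dr_-^{-s}=o(1)$.

Let $a\in\R$ and $h=2n^\chi L^{-b}$, so that $h\ge Ar_0$ for large $n$. For $z\in\mc E^*$, define a set $I(\varphi,z)$ as follows. It is empty unless $\varphi\in\mc U_{r_0}$ and $z$ is isolated for $\varphi$. In that case, it consists of all $u\in(r_-,r_+]$ such that $|F_{\varphi,z}(u)-a|\le h$ and $z$ is a vertex of a nearly optimal route for $F_{\varphi,z}(u)$. By Lemma~\ref{slopeLem}, the set $I(\varphi,z)$ has diameter at most $Ch$.

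Outside an event of probability $o(1)$ that does not depend on $a$, the inequality $|T(o,t\e)-a|\le h$ implies that $R_v\in I(X\setminus\{v\},v)$ for some $v\in\mc M$. Using the Mecke formula and $f(u)\le Cu^{-s-1}$, we obtain
\begin{align*}
\P\big(|T(o,t\e)-a|\le h\big)&\le o(1)+\lambda\int_{\mc E^*}\E\int_{I(X,z)}f(u)\,\mathrm du\,\mathrm dz\\
&\le o(1)+C\,\mathrm{vol}(\mc E^*)\,r_-^{-s-1}h\le o(1)+L^{C-b}.
\end{align*}
For large $b$, this tends to $0$ uniformly in $a$. By Lemma~\ref{locLem}, whp $|D_t-T(o,t\e)|\le K^2$, so the second assertion of the theorem follows after increasing $b$. The choice $a=\mu t$ gives the lower bound in the first assertion.
\end{proof}

\end{document}
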